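\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Def}{Definition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Th}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Def]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\far}{far}
\DeclareMathOperator{\id}{id}

\title{\Large EXACT SEQUENCES FOR RAPID DECAY CROSSED PRODUCTS BY GROUPS ACTING ON TREES, WITH AN APPLICATION TO COXETER GROUPS AND CUBULATED GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
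We prove Pimsner's six-term exact sequence for a group acting on a tree in the periodic cyclic homology of rapid decay crossed products. It holds for the $\ell^1$-completion and, for groups with property (RD), for the $\ell^2$-completion of Jolissaint, with arbitrary tempered coefficients. A multiplicative version of the argument treats finite products of trees. As a consequence, the Chern character identifies $K_*(C^*_r\Gamma)\otimes\C$ with the periodic cyclic homology of the Jolissaint algebra for every Coxeter group, for every group with a virtually special geometric action on a CAT(0) cube complex, and for every cocompact lattice in a product of trees. The proof combines a Toeplitz extension with a stabilisation by algebra-valued Hilbert--Schmidt matrices.
\end{abstract}

\section{Introduction}

The Pimsner--Voiculescu sequence computes the $K$-theory of crossed products by $\Z$ \cite{PV1}. It was extended to reduced crossed products by free groups in \cite{PV2}, and by Pimsner to all groups acting on trees \cite{Pi}. To pair $K$-theory with cyclic cocycles one passes to a smooth subalgebra, and one would like to have the same sequences there. For $\Z$ they are due to Nest \cite{Ne}, and Cuntz derived them from the smooth Toeplitz extension \cite{Cu2}. Gabriel and Grensing \cite{GG} extended this method to $\Z$-graded subalgebras of Pimsner algebras satisfying a polynomial growth condition. They concluded that bijectivity of the Chern character passes from the base to the whole algebra.

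For a group $\Gamma$ with property (RD), the standard smooth subalgebra of $C^*_r\Gamma$ is the algebra $S^2(\Gamma)$ of rapidly decreasing $\ell^2$-functions. It has the same $K$-theory as $C^*_r\Gamma$ \cite{Jo}, and it underlies the work of Connes and Moscovici on the Novikov conjecture \cite{CM}. The existing computations in cyclic theory concern its neighbours. Burghelea treated the group ring \cite{Bu}. The $\ell^1$-analogue $S^1(\Gamma)$ was studied in \cite{Me1,JOR,En}. For hyperbolic groups, Puschnigg constructed smaller holomorphically closed subalgebras \cite{Pu1} and computed the local cyclic homology of $\ell^1\Gamma$ \cite{Pu2}. Solleveld treated the Schwartz completions of affine Hecke algebras \cite{So}, where the growth is polynomial. We know of no published computation of $HP_*(S^2(\Gamma))$ for a group of exponential growth. There are two obstacles. The cyclic complex of $S^2(\Gamma)$ need not decompose over conjugacy classes. Moreover, the quasihomomorphisms needed in a Toeplitz argument do not take values in any of the usual stabilisations (Remark \ref{naive}).

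We will show that Pimsner's sequence nevertheless holds in periodic cyclic homology, for both completions and all tempered coefficient algebras (Theorem \ref{sixterm}). The Toeplitz algebra is Pimsner's, and the homotopy goes back to Julg and Valette \cite{JV}; an algebraic counterpart is in \cite{Nic}. What makes them usable here is a different stabilisation. We use matrices whose \emph{entries} are square summable in the Fr\'echet algebra. These form a larger algebra than the projective tensor product with the Hilbert--Schmidt operators, but they still carry a generalised trace.

Many groups act on a tree only after passing to a subgroup of finite index. The whole group then acts on a product of trees and permutes the factors. We treat this case by taking tensor powers of the Toeplitz algebra, in the manner of the Evens norm in group cohomology. The result is that $S^1(\Gamma,B)$ and $S^2(\Gamma,B)$ have the same periodic cyclic homology (Theorem \ref{compare}).

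As an application, we prove that the Chern character
\[K_*(C^*_r\Gamma)\otimes\C\longrightarrow HP_*(S^2(\Gamma))\]
is bijective for all finitely generated Coxeter groups and for a large class of cubulated groups (Theorem \ref{main}). This class contains the right-angled Artin groups and the simple groups of Burger and Mozes. Our method needs actions on trees, and it does not cover all groups with property (RD).

\section{Preliminaries}

All algebras are Fr\'echet algebras with jointly continuous multiplication, and all homomorphisms are continuous. We put $C_n(A)=A^{\otimes_\pi(n+1)}$, with the usual operators $d_i,t,b,b',N$. Periodic cyclic homology $HP_*(A)$ is the homology of the product total complex $CC(A)$ of the periodic cyclic bicomplex \cite{Lo}. The continuous dual of $CC(A)$ computes $HP^*(A)$. We use the following facts \cite{Cu1,Me2,CT}.
\begin{itemize}
\item $HP_*$ is invariant under diffotopies and under passage to finite matrices.
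\item For a linearly split extension $0\to I\to A\to Q\to0$, the map from $CC(I)$ to the kernel of $CC(A)\to CC(Q)$ is a quasi-isomorphism. Hence there is a six-term sequence, and $HP_*$ is additive on orthogonal homomorphisms.
\item If $A\subseteq A'$ is a continuous inclusion and the multiplication of $A'$ is a continuous map $A'\times A'\to A$, then $HP_*(A)\cong HP_*(A')$.
\end{itemize}

\begin{Lem}\label{context}
Let $\theta_{ab}:A\to A'$, $a,b\in\{0,1\}$, be continuous linear maps with $\theta_{ab}(x)\theta_{bc}(y)=\theta_{ac}(xy)$. Then $\theta_{00}$ and $\theta_{11}$ induce the same map on $HP_*$.
\end{Lem}
\begin{proof}
The map $e_{ab}\otimes x\mapsto e_{ab}\otimes\theta_{ab}(x)$ is a homomorphism $M_2A\to M_2A'$, and the two corner embeddings induce the same isomorphism.
\end{proof}

\begin{Def}
A \emph{weighted set} is a countable set $X$ with a function $w:X\to[1,\infty)$. For $p\in\{1,2\}$ and a Fr\'echet space $B$, let $\ell^p_\infty(X,B)$ be the space of functions $f:X\to B$ such that $w^k\,q(f)\in\ell^p(X)$ for all $k$ and all continuous seminorms $q$.
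\end{Def}
Products carry the product weight, so that $\ell^p_\infty(X\times X',B)=\ell^p_\infty(X,\ell^p_\infty(X',B))$.

Throughout, $\Gamma$ is a finitely generated group with word length $|\cdot|$ and weight $1+|\cdot|$. Subgroups carry the restricted length. Whenever $p=2$ we assume property (RD): there are $C$ and $r$ with
\[\|a*a'\|_p\le C\|(1+|\cdot|)^ra\|_p\,\|a'\|_p .\]
For $p=1$ this inequality always holds. It passes to subgroups with the same constants. The letter $C$ denotes constants that may change from line to line. A \emph{weighted $\Gamma$-set} is required to satisfy $w(gx)\le C(1+|g|)^Cw(x)$.

\begin{Def}
An action $\beta$ of $\Gamma$ on an algebra $B$ is \emph{tempered} if for every continuous seminorm $q$ there are a continuous seminorm $q'$ and an $m$ with $q(\beta_gb)\le(1+|g|)^mq'(b)$. The \emph{rapid decay crossed product} $S^p(\Gamma,B)$ is $\ell^p_\infty(\Gamma,B)$ with the product $(bg)(b'g')=b\beta_g(b')\,gg'$. We write $S^p(\Gamma)=S^p(\Gamma,\C)$.
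\end{Def}
The inequality above, applied to the functions $g\mapsto(1+|g|)^kq(a(g))$, shows that $S^p(\Gamma,B)$ is a Fr\'echet algebra. From now on $B$ is a fixed algebra with a tempered action.

\section{Hilbert--Schmidt matrices and induced algebras}

For an algebra $A$, let $\cL(A)$ be the algebra of matrices $(x_{ij})_{i,j\in\N}$ over $A$ such that $\|x\|_q^2=\sum q(x_{ij})^2$ is finite for every continuous seminorm $q$.

\begin{Lem}\label{trace}
There is a map $\tr:HP_*(\cL(A))\to HP_*(A)$, natural in $A$, which is left inverse to the embedding in the corner $(0,0)$.
\end{Lem}
\begin{proof}
Put $\tr(x^0\otimes\dots\otimes x^n)=\sum x^0_{i_0i_1}\otimes x^1_{i_1i_2}\otimes\dots\otimes x^n_{i_ni_0}$. A product of at least two Hilbert--Schmidt matrices is of trace class. So for $n\ge1$ the projective seminorm of this sum is at most $\prod_k\|x^k\|_q$, and $\tr$ is continuous on $C_n(\cL(A))$.

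For $n=0$ it is defined on the Fr\'echet space $\cL_0$ of matrices with $\sum q(x_{ii})<\infty$ for all $q$. Both $b$ and $b'$ map $C_1(\cL(A))$ continuously into $\cL_0$. Replacing the bottom row of the bicomplex by $\cL_0$ therefore gives a subcomplex on which $\tr$ is a chain map. The quotient is a single row of copies of $\cL(A)/\cL_0$ with differentials $1-t=0$ and $N=1$, which is acyclic.
\end{proof}

Let $J$ be a weighted $\Gamma$-set and $r:J\to Y$ an equivariant surjection. We denote by $M(J/Y,B)$ the algebra of matrices in $\ell^p_\infty(J\times J,B)$ supported on the pairs with $r(i)=r(j)$. It carries the tempered action $g(be_{ij})=\beta_g(b)e_{gi,gj}$.

Let $J_z$, $z\in Z$, be the preimages of the orbits in $Y$. Choose $j_z\in J_z$, and let $\Gamma_z$ be the stabiliser of $r(j_z)$. Give $z$ the weight $w(j_z)$. Let $A^p\subseteq\ell^p_\infty(Z\times\Gamma,B)$ be the algebra of families $(a_z)$ with $a_z\in S^p(\Gamma_z,B)$.

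\begin{Prop}\label{green}
Suppose that for $j\in J_z$ there are $\sigma(j)\in\Gamma$ with $r(j)=\sigma(j)r(j_z)$, $\sigma(j_z)=1$ and $|\sigma(j)|+w(j_z)\le Cw(j)^C$. Then
\[\iota:A^p\to S^p(\Gamma,M(J/Y,B)),\qquad bg\mapsto b\,e_{j_z,gj_z}\,g\quad(g\in\Gamma_z),\]
induces an isomorphism on $HP_*$.
\end{Prop}
\begin{proof}
Let $X\subseteq\ell^p_\infty(J\times J\times\Gamma,B)$ be the algebra of matrices $(x_{ij})$, where $i,j$ lie in a common $J_z$ and $x_{ij}\in S^p(\Gamma_z,B)$. Send $b\,e_{i,gj}\,g$ to the matrix with the single entry $\sigma(i)^{-1}\,bg\,\sigma(j)$ at $(i,j)$. This map is multiplicative, and it changes weights and seminorms polynomially in both directions. It therefore identifies the crossed product with $X$, and $\iota$ with the embedding at the positions $(j_z,j_z)$.

Choose injections $\nu:J_z\to\N$ with $\nu(j_z)=0$. Placing $x_{ij}$ at $(\nu(i),\nu(j))$ defines a homomorphism $\varphi:X\to\cL(A^p)$. It is continuous because $w(j_z)\le Cw(j)^C$ and $\ell^p\subseteq\ell^2$. As $\varphi\iota$ is the corner embedding, $\tr\circ\varphi_*$ is a left inverse of $\iota_*$.

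Rows and columns of elements of $\cL(X)$ are indexed by $\N\times J$. For $i\in J_z$ put $n_0(i)=(0,i)$ and $n_1(i)=(\nu(i),j_z)$. Let $\theta_{ab}(x)\in\cL(X)$ have the entry $x_{ij}$ at $(n_a(i),n_b(j))$. These maps are continuous for the same reason as $\varphi$, and Lemma \ref{context} applies. Here $\theta_{00}$ is the corner embedding of $X$, and $\theta_{11}=\cL(\iota)\varphi$. By naturality of $\tr$,
\[\iota_*\circ\tr\circ\varphi_*=\tr\circ(\theta_{11})_*=\tr\circ(\theta_{00})_*=\id.\qedhere\]
\end{proof}

\section{The Toeplitz algebra of a tree}\label{toeplitz}

Let $\Gamma$ act on an oriented forest with finitely many components and finitely many orbits of vertices and edges. Edges may be subdivided to make the orientation invariant. Fix a vertex $o$ in each component. Fix also a finite subforest $F$ that contains these vertices, meets every orbit, and is connected in each component. The weight of a vertex or edge $x$ is
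\[w(x)=1+\min\{|g|:x\in gF\}.\]
The endpoints of an edge $e$ have weight at most $w(e)$.

\begin{Lem}\label{geodesic}
If $u,v$ lie in the same component, then the length of the geodesic $[u,v]$ and the weights of its vertices and edges are at most $C(w(u)+w(v))$.
\end{Lem}
\begin{proof}
It suffices to take $u=o$. Let $v\in s_1\cdots s_mF$ with generators $s_k$ and $m=w(v)-1$. In the component of $v$, consecutive translates $s_1\cdots s_kF$ are joined by the $s_1\cdots s_k$-translate of one of finitely many fixed paths. This gives a path from $o$ to $v$ satisfying the bounds, and this path contains the geodesic.
\end{proof}

Our auxiliary algebras are spaces $\ell^p_\infty(X,\C)$ whose structure is given by formulas independent of $p$. We call a linear or bilinear map between such spaces \emph{regular} if the absolute values of its matrix coefficients define a continuous map for both values of $p$. A family of regular maps is \emph{tempered} if each seminorm of the values is bounded by fixed seminorms of the arguments times a polynomial in the weights of the parameters. By the triangle inequality, regular maps extend to vector-valued functions. Hence tensor products of regular maps are regular on $\ell^p_\infty(X\times X',\C)$, and likewise for tempered families. For such an algebra $\fA$ with a tempered regular action, we write $\fA(B)$ for the $B$-valued version and
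\[S^p(\Gamma;\fA):=S^p(\Gamma,\fA(B)).\]

Consider one component, with vertices $V$ and edges $E$. An edge $e$ runs from $\partial_0e$ to $\partial_1e$. For $v\in V$ put $P_v(e)=1$ if $v$ lies on the side of $\partial_1e$, and $P_v(e)=0$ otherwise. Then
\begin{equation}\label{jump}
P_{\partial_1e}=P_{\partial_0e}+\delta_e .
\end{equation}
Let $\far_v(e)$ be the endpoint of $e$ farther from $v$. The map $\far_v:E\to V\setminus\{v\}$ is bijective.

\begin{Def}
Let $I=\ell^p_\infty(E,\C)$. Let $D$ be the algebra of pairs $(f,\lambda)$, with $f:E\to\C$ and $\lambda\in\C$, such that $f-\lambda P_o\in I$. We write $f$ for the pair, $\varepsilon(f)=\lambda$, and $P_v$ for $(P_v,1)$.
\end{Def}
We use the basis of $D$ consisting of $P_o$ and the $\delta_e$. By \eqref{jump} and Lemma \ref{geodesic}, the action of $\Gamma$ is tempered and regular. There is a linearly split extension
\[0\longrightarrow I\longrightarrow D\stackrel{\varepsilon}{\longrightarrow}\C\longrightarrow0 .\]

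Let $J$ be the disjoint union of $V$ and three copies $\{e^+\},\{e^-\},\{e^0\}$ of $E$. Define $r:J\to V$ by
\[r(v)=v,\qquad r(e^+)=r(e^0)=\partial_1e,\qquad r(e^-)=\partial_0e .\]
Put $M_V=M(J/V,\C)$ and $M=M(J/\mathrm{pt},\C)$. We represent $D$ by diagonal matrices on $J$ in two ways:
\[\varphi_+(f)=\varepsilon(f)\sum_ve_{vv}+\sum_ef(e)\,e_{e^+e^+},\qquad
\varphi_-(f)=\sum_ef(e)\,e_{e^-e^-}+\varepsilon(f)\sum_ee_{e^0e^0}.\]
Letting $D$ act by $\varphi_+$, we form the semidirect products $D\ltimes M_V\subseteq D\ltimes M$. When the first component $f$ of an element $(f,x)$ is understood, we describe the element by the matrix $\varphi_+(f)+x$.

\begin{Def}
A \emph{system} from $\fA$ to $\fA'$ is a tempered family of regular linear maps $\theta_{uv}:\fA\to\fA'$, indexed by $u,v\in V$, such that
\[g\,\theta_{uv}=\theta_{gu,gv}\,g,\qquad\theta_{uv}(f)\theta_{vv'}(f')=\theta_{uv'}(ff').\]
Two systems are \emph{orthogonal} if $\theta_{uv}(f)\theta'_{vv'}(f')=0=\theta'_{uv}(f)\theta_{vv'}(f')$. A \emph{diffotopy} of systems is a smooth path of systems all of whose derivatives are uniformly tempered.
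\end{Def}
If the forest is a single tree, a system induces the homomorphism
\begin{equation}\label{descent}
S^p(\Gamma;\fA)\to S^p(\Gamma;\fA'),\qquad\sum f_g\,g\mapsto\sum\theta_{o,go}(f_g)\,g .
\end{equation}
Orthogonal systems give orthogonal homomorphisms, and diffotopies give diffotopies. The induced map $\theta_*$ on $HP_*$ does not depend on $o$: apply Lemma \ref{context} to $fg\mapsto\theta_{o_a,go_b}(f)g$.

\section{A quasihomomorphism and two diffotopies}

Let $J[u,v]$ consist of the vertices of $[u,v]$ and the indices $e^+,e^-,e^0$ of its edges.

\begin{Lem}\label{systems}
Let $(R_u)_{u\in V}$ be an equivariant family of unitary matrices on $J$ such that
\begin{enumerate}
\item $R_u\varphi_-(P_u)R_u^{-1}=\varphi_+(P_u)-e_{uu}$,
\item $R_uR_v^{-1}-1$ is supported on $J[u,v]\times J[u,v]$,
\item $R_u$ maps the basis vector $e^-$ into the span of $e^+,e^-,e^0$ and $\far_u(e)$.
\end{enumerate}
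Then $\theta_{uv}(f)=R_u\varphi_-(f)R_v^{-1}$, with first component $f$, is a system from $D$ to $D\ltimes M$.
\end{Lem}
\begin{proof}
The algebraic identities are clear, so we estimate $\theta_{uv}-\varphi_+$. We may use $P_u$ in place of $P_o$, as this change of basis is tempered. We have $\theta_{uv}(P_u)=(\varphi_+(P_u)-e_{uu})R_uR_v^{-1}$. This differs from $\varphi_+(P_u)$ by a matrix with bounded entries supported on $J[u,v]\times J[u,v]$. Its seminorms are polynomially bounded by Lemma \ref{geodesic}.

The matrix $\theta_{uv}(\delta_e)-\varphi_+(\delta_e)$ has boundedly many entries, all bounded, at indices of weight at most $w(e)$. Its rows lie in $\{e^+,e^-,e^0,\far_u(e)\}$, and these sets are disjoint for distinct $e$. So the map is regular on $I$, uniformly in $u$ and $v$.
\end{proof}

We define three involutive permutations of $J$, each as a product over all edges of disjoint transpositions:
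\[\begin{array}{c|c|c}
 & P_u(e)=1 & P_u(e)=0\\\hline
U_u & (e^-\ \far_u(e))\,(e^+\ e^0) & (e^0\ \far_u(e))\\
U'_u & (e^-\ e^+)\,(e^0\ \far_u(e)) & (e^-\ e^+)\,(e^0\ \far_u(e))\\
W_u & (e^-\ e^0) & (e^-\ e^+)
\end{array}\]
Each of them preserves $J[u,v]$, and outside $J[u,v]$ it is unchanged when $u$ is replaced by $v$. The projection $\varphi_-(P_u)$ is supported on the $e^-$ with $P_u(e)=1$ and on all $e^0$. Both $U_u$ and $U'_u$ carry this set onto the union of $V\setminus\{u\}$ and the $e^+$ with $P_u(e)=1$. Hence both families satisfy the hypotheses of Lemma \ref{systems}. We obtain systems
\[\alpha_{uv}(f)=\varphi_+(f),\qquad\bar\alpha_{uv}(f)=U_u\varphi_-(f)U_v,\qquad\alpha'_{uv}(f)=U'_u\varphi_-(f)U'_v ,\]
all with first component $f$. Since $\far_u(e)=\partial_0e$ exactly when $P_u(e)=1$, the permutation $U_u$ preserves the fibres of $r$. Thus $\alpha$ and $\bar\alpha$ take values in $D\ltimes M_V$, and they form a quasihomomorphism from $D$ to $M_V$. We also need the system
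\[\kappa_{uv}(f)=(0,\varepsilon(f)e_{uv})\in D\ltimes M .\]

\begin{Prop}\label{homotopy}
The systems $\alpha'$ and $\kappa$ are orthogonal. As systems into $D\ltimes M$, $\bar\alpha$ is diffotopic to $\alpha'$, and $\alpha$ is diffotopic to $\alpha'+\kappa$.
\end{Prop}
\begin{proof}
Explicitly,
\[\alpha'_{uv}(f)=\sum_ef(e)\,e_{e^+e^+}+\varepsilon(f)\sum_ee_{\far_u(e),\far_v(e)}.\]
Row $u$ and column $v$ of this matrix vanish, which gives orthogonality.

For an involution $W$ and $s\in[0,1]$, put $W(s)=\frac12(1+W)+\frac12e^{i\pi s}(1-W)$. This is a path of unitaries from $1$ to $W$. The table shows that $W_u$ commutes with $\varphi_-(P_u)$. So $R_u=U'_uW_u(s)$ satisfies the hypotheses of Lemma \ref{systems}, and the estimates in its proof hold for all derivatives in $s$. At $s=0$ we get $\alpha'$. The table also shows that $U'_uW_u$ and $U_u$ agree on all $e^-$ and $e^0$. Since $\varphi_-$ is supported on these indices, at $s=1$ we get $\bar\alpha$.

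For the second diffotopy, let $\tau_e$ be the transposition of the endpoints of $e$, acting on $V$. If $[u,v]$ has the edges $e_1,\dots,e_m$ in this order, put
\[\tau_{uv}(s)=\tau_{e_1}(s)^{\pm1}\cdots\tau_{e_m}(s)^{\pm1},\]
with the sign $+$ when the edge is traversed along its orientation. Backtracking cancels, so $\tau_{uv}(s)\tau_{vv'}(s)=\tau_{uv'}(s)$. The matrix $\tau_{uv}(s)-1$ is supported on the vertices of $[u,v]$, and its $k$-th derivative has norm at most $C_k(1+m)^k$. Hence
\[f\mapsto\sum_ef(e)\,e_{e^+e^+}+\varepsilon(f)\,\tau_{uv}(s)\]
is a diffotopy of systems starting at $\alpha$. The permutation $\tau_{uv}(1)$ sends $v$ to $u$ and $\far_v(e)$ to $\far_u(e)$. So the diffotopy ends at $\alpha'+\kappa$.
\end{proof}

\begin{Rem}\label{naive}
Let $\Gamma$ be a free group acting on its Cayley tree, and let $B=\C$. Apply $\alpha-\bar\alpha$ to $\sum a(g)P_o\,g$, and view the result as a matrix over $S^2(\Gamma)$ as in the proof of Proposition \ref{green}. Its row $o$ is $\sum a(g)\,e_{o,g^{-1}o}\otimes g$. The norm of this row in $\ell^2(J)\otimes_\pi\ell^2(\Gamma)$ is $\|a\|_1$. So if the rank is at least two, the quasihomomorphism does not map into the projective tensor product of $S^2(\Gamma)$ with any Schatten ideal.
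\end{Rem}

\section{The long exact sequence}

In this section the forest is a single tree. Put $\cA=S^p(\Gamma,B)$, and $\cA_x=S^p(\Gamma_x,B)$ for a vertex or edge $x$. Sums over $v$ and $e$ run over representatives of the orbits. The \emph{Toeplitz algebra} $\cT=S^p(\Gamma;D)$ fits into the linearly split extension
\begin{equation}\label{ext}
0\longrightarrow S^p(\Gamma;I)\stackrel{i}{\longrightarrow}\cT\stackrel{\varepsilon}{\longrightarrow}\cA\longrightarrow0 .
\end{equation}
Proposition \ref{green} gives identifications
\begin{gather*}
HP_*(S^p(\Gamma;I))=\bigoplus_eHP_*(\cA_e),\qquad HP_*(S^p(\Gamma;M_V))=\bigoplus_vHP_*(\cA_v),\\
HP_*(S^p(\Gamma;M))=HP_*(\cA).
\end{gather*}
They are induced by $bg\mapsto b\delta_eg$, $bg\mapsto be_{vv}g$ and $bg\mapsto be_{o,go}g$ respectively. By Lemma \ref{context}, the last one is independent of $o$. Hence the inclusion $M_V\subseteq M$ induces the sum $\mu$ of the maps coming from the inclusions $\cA_v\subseteq\cA$.

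Let $\partial:\bigoplus_eHP_*(\cA_e)\to\bigoplus_vHP_*(\cA_v)$ be the difference of the maps induced by $\cA_e\subseteq\cA_{\partial_1e}$ and $\cA_e\subseteq\cA_{\partial_0e}$, each followed by conjugation into the chosen representative. Define $j_v:\cA_v\to\cT$ by $j_v(bg)=bP_v\,g$, and put $j=\sum_v(j_v)_*$.

\begin{Th}\label{equiv}
The map $j:\bigoplus_vHP_*(\cA_v)\to HP_*(\cT)$ is an isomorphism. It satisfies $j\partial=i_*$ and $\varepsilon_*j=\mu$.
\end{Th}
\begin{proof}
The identity $\varepsilon_*j=\mu$ is clear. Conjugation by a group element acts trivially on $HP_*(\cT)$ by Lemma \ref{context}. So \eqref{jump} and additivity give $j\partial=i_*$.

Both $\alpha$ and $\bar\alpha$ split the projection $S^p(\Gamma;D\ltimes M_V)\to\cT$. Thus $k=\alpha_*-\bar\alpha_*$ is a map from $HP_*(\cT)$ to $\bigoplus_vHP_*(\cA_v)$. To compute $k\circ(j_v)_*$ we may take $o=v$. For $g\in\Gamma_v$ we then have
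\[\alpha j_v(bg)=\bar\alpha j_v(bg)+be_{vv}g,\]
and the two summands are orthogonal homomorphisms. Hence $kj=\id$. Proposition \ref{homotopy} gives $\alpha_*-\bar\alpha_*=\kappa_*$ after enlarging $M_V$ to $M$. This says that $\mu k=\varepsilon_*$.

Now let $x\in HP_*(\cT)$ and $y=x-jkx$. Then $ky=0$, and $\varepsilon_*y=\varepsilon_*x-\mu kx=0$. By excision for \eqref{ext}, $y=i_*z=j\partial z$ for some $z$. Therefore $\partial z=ky=0$, and so $y=0$.
\end{proof}

Inserting this into the six-term sequence of \eqref{ext}, we obtain Pimsner's sequence.

\begin{Th}\label{sixterm}
Let a finitely generated group $\Gamma$ act on an oriented tree with finite quotient, and let $B$ be a Fr\'echet algebra with a tempered action. Let $p=1$, or let $p=2$ and assume property {\rm(RD)}. Then there is an exact sequence
\[\begin{array}{ccccc}
\bigoplus_eHP_0(S^p(\Gamma_e,B))&\stackrel{\partial}{\longrightarrow}&\bigoplus_vHP_0(S^p(\Gamma_v,B))&\stackrel{\mu}{\longrightarrow}&HP_0(S^p(\Gamma,B))\\[2pt]
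\uparrow&&&&\downarrow\\
HP_1(S^p(\Gamma,B))&\stackrel{\mu}{\longleftarrow}&\bigoplus_vHP_1(S^p(\Gamma_v,B))&\stackrel{\partial}{\longleftarrow}&\bigoplus_eHP_1(S^p(\Gamma_e,B))
\end{array}\]
\end{Th}

For a free group on $s_1,\dots,s_n$, the map $\partial$ is $\sum_k(\beta_{s_k}^{-1}-1):HP_*(B)^n\to HP_*(B)$. This is the smooth analogue of \cite{PV2}.

\section{Products of trees}

Now let the forest have components $T_i$, indexed by a finite set $K$. Then $\Gamma$ acts on $\prod_iT_i$, permuting the factors. We write $o=(o_i)$.

\begin{Def}
We call $\Gamma$ \emph{arboreal} if its finite subgroups have bounded order and it acts on a forest as in Section \ref{toeplitz} in such a way that $|g|\le C(1+d(o,go))$ in $\prod_iT_i$.
\end{Def}
A group acting properly, with stabilisers of bounded order, on a finite-dimensional CAT(0) cube complex has property (RD) \cite{CR}. So arboreal groups have (RD).

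\begin{Th}\label{compare}
If $\Gamma$ is arboreal, then $S^1(\Gamma,B)\to S^2(\Gamma,B)$ induces an isomorphism on $HP_*$ for every Fr\'echet algebra $B$ with a tempered action.
\end{Th}
\begin{proof}
For $\Lambda\le\Gamma$ of finite index, let $\Phi(\Lambda,\fA)$ be the homology of the mapping cone of
\[CC(S^1(\Lambda;\fA))\to CC(S^2(\Lambda;\fA)).\]
By the five lemma, $\Phi$ inherits excision and diffotopy invariance, and hence additivity. Write $I_i,D_i,M_{V,i},M_i$ for the algebras attached to $T_i$. Let $n(\Lambda)$ be the order of the permutation group of $K$ induced by $\Lambda$. We prove the following claim, whose case $A=\emptyset$ is the theorem.

\medskip\noindent\emph{Claim. Let $A\subseteq K$ be $\Lambda$-invariant. Let $\fB=\bigotimes_{i\in A}\fB_i$ with $\fB_i\in\{I_i,M_{V,i}\}$, the choice being constant on $\Lambda$-orbits. Then $\Phi(\Lambda,\fB)=0$.}
\medskip

Suppose first that $A=K$. Then $\fB=M(J'/Y,\C)$, where $Y$ is a product of vertex sets and edge sets, and $Y\subseteq J'$ is a section of $r$. For $y\in Y$, Lemma \ref{geodesic} and the hypothesis on $\Gamma$ give
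\[|g|\le C(w(y)+w(gy)).\]
Choose $j_z\in Y$ of minimal weight in each orbit. Then Proposition \ref{green} applies to $\Lambda$, and the stabilisers $\Lambda_z$ are finite. It reduces the claim to the inclusion $A^1\subseteq A^2$. The orders of the $\Lambda_z$ are bounded, so the Cauchy--Schwarz inequality in $z$ shows that multiplication is a continuous map $A^2\times A^2\to A^1$. Hence this inclusion induces an isomorphism.

We proceed by induction on $(n(\Lambda),|K\setminus A|)$ in lexicographic order. Fix a $\Lambda$-orbit $O\subseteq K\setminus A$. For $\fA$ one of $\C,I,D,M_V,M,D\ltimes M_V,D\ltimes M$, put
\[N\fA=\fB\otimes\bigotimes_{i\in O}\fA_i ,\qquad\Phi(N\fA)=\Phi(\Lambda,N\fA).\]
A system $\theta$ on the trees gives maps $N\theta_{uv}=\id\otimes\bigotimes_{i\in O}\theta_{u_iv_i}$. Formula \eqref{descent} turns these into a homomorphism of crossed products by $\Lambda$. This construction preserves diffotopies.

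If $\fA$ is one of our extensions, with ideal $\fA'$ and quotient $\fA''$, we filter $N\fA$ by the number of tensor factors lying in $\fA'$. This is a finite, linearly split filtration by invariant ideals. Its subquotients are sums of algebras
\[\bigoplus_{S\in\Omega}\ \fB\otimes\bigotimes_{i\in S}\fA'_i\otimes\bigotimes_{i\in O\setminus S}\fA''_i ,\]
where $\Omega$ is a $\Lambda$-orbit of subsets of $O$. The crossed product of such an algebra is a finite matrix algebra over the crossed product of one summand by the stabiliser $\Lambda_S$. If $\emptyset\ne S\ne O$, then $n(\Lambda_S)<n(\Lambda)$, because $O$ is an orbit. The induction hypothesis now has two consequences.
\begin{itemize}
\item[(a)] $\Phi(NI)=\Phi(NM_V)=0$.
\item[(b)] Let $\Lambda'\le\Lambda$ have finite index and $n(\Lambda')<n(\Lambda)$. Then $\Phi(\Lambda',\fB\otimes\bigotimes_{i\in O}\fA_i)=0$ for every $\Lambda'$-invariant choice of $\fA_i\in\{\C,I_i,D_i,M_{V,i},M_i\}$.
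\end{itemize}
For (b), filter the factors $D_i$ as above, remove the factors $M_i$ by Proposition \ref{green}, and apply the induction hypothesis.

By (a), (b) and the filtrations, the projections
\[N\varepsilon:ND\to\fB,\qquad N(D\ltimes M_V)\to ND,\qquad N(D\ltimes M)/NM\to ND\]
induce isomorphisms on $\Phi$. Both $N\alpha$ and $N\bar\alpha$ split the second of them, so they induce the same map on $\Phi$. By Proposition \ref{homotopy}, it follows that
\begin{equation}\label{same}
\Phi(N(\alpha'+\kappa))=\Phi(N\alpha')\ :\ \Phi(ND)\to\Phi(N(D\ltimes M)).
\end{equation}

Expand $N(\alpha'+\kappa)=\sum_{S\subseteq O}\theta^S$, where $\theta^S$ has $\kappa$ in the factors $i\in S$ and $\alpha'$ in the others. The sums $\sum_{S\in\Omega}\theta^S$ over the orbits $\Omega$ give mutually orthogonal homomorphisms. Each of them factors through the crossed product of $ND\otimes\C^\Omega$, by means of $f\otimes\delta_S\mapsto\theta^S(f)$. If $\Omega$ consists of proper non-empty subsets, then $\Phi(ND\otimes\C^\Omega)=\Phi(\Lambda_S,ND)=0$ by (b). So the left side of \eqref{same} equals $\Phi(N\alpha')+\Phi(N\kappa)$, and therefore $\Phi(N\kappa)=0$.

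On the other hand, $\Phi(N\kappa)$ is the composite
\[\Phi(ND)\longrightarrow\Phi(\fB)\longrightarrow\Phi(NM)\longrightarrow\Phi(N(D\ltimes M)).\]
The first map is $\Phi(N\varepsilon)$, which is bijective. The second is bijective by Proposition \ref{green}. For the third, the splitting $N\alpha$ shows that $\Phi(N(D\ltimes M))$ maps onto $\Phi(N(D\ltimes M)/NM)\cong\Phi(ND)$ in both degrees. So the boundary maps vanish, and the third map is injective. Hence $\Phi(\fB)=0$.
\end{proof}

\section{Determination of the $\ell^1$-homology}

It remains to compute $HP_*(S^1(\Gamma))$. Here the decomposition over conjugacy classes is available, and we follow the methods of \cite{Bu,Nis,JOR,En}. A \emph{CAT(0) group} is a group acting properly and cocompactly by isometries on a proper CAT(0) space $X$. We use the following facts about such a group.
\begin{itemize}
\item It has finitely many conjugacy classes of finite subgroups. Its elements of infinite order translate along axes, with translation length bounded below by a positive constant. Its total complex homology is finite-dimensional \cite{BH}.
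\item The centraliser $Z(c)$ of an element $c$ of finite order acts cocompactly on the fixed set $X^c$ \cite{Ru}. So $Z(c)$ is an undistorted CAT(0) subgroup.
\item It has a combing of linear growth. Hence the inclusion of its bar complex into the completion with terms $\ell^1_\infty(\Gamma^n,\C)$ is a quasi-isomorphism \cite{Me1}.
\end{itemize}

\begin{Prop}\label{lone}
For a CAT(0) group $\Gamma$,
\[HP_*(\C\Gamma)\cong HP_*(S^1(\Gamma))\cong\bigoplus_{(c)}\bigoplus_kH_{*+2k}(Z(c);\C),\]
where $(c)$ runs over the conjugacy classes of elements of finite order.
\end{Prop}
\begin{proof}
We have $C_n(S^1(\Gamma))=\ell^1_\infty(\Gamma^{n+1},\C)$, and functions of polynomial growth act on this space by multiplication. The cyclic module is a finite direct sum according to $g=g_0\cdots g_n$. There is one summand for each class $(c)$, and one for all $g$ of infinite order.

Let $g$ have infinite order and translation length $\ell(g)$. Let $h_g$ be a Busemann function at its attracting endpoint, so that $h_g(x)-h_g(gx)=\ell(g)$. Fix $x_0\in X$, put $x_i=g_0\cdots g_{i-1}x_0$, and set
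\[\omega_i(g_0,\dots,g_n)=\big(h_g(x_i)-h_g(x_{i+1})\big)/\ell(g).\]
Then $|\omega_i|\le C|g_i|$ and $\sum_i\omega_i=1$. As operators, with $i$ taken modulo $n+1$ in the first relation,
\[\omega_{i+1}t=t\omega_i,\qquad\omega_0d_0=d_0(\omega_0+\omega_1),\qquad\omega_0d_i=d_i\omega_0\quad(0<i<n).\]
Let $x$ represent a cycle in Connes' complex $C_n/(1-t)$, and put $y=Nx$. Then $ty=y$ and $b'y=Nbx=0$. Using $d_0t=(-1)^nd_n$, we get
\[b\,\omega_0y=\omega_0b'y-d_0\omega_1ty+(-1)^nd_n\omega_0y=0 .\]
Moreover $\omega_0y\equiv\sum_i\omega_ix=x$ modulo the image of $1-t$. So Hochschild homology maps onto cyclic homology, and the periodicity operator vanishes. By the $\lim^1$-sequence, this summand has no periodic homology. The same argument applies to $\C\Gamma$.

Now let $c$ have finite order, and put $Z=Z(c)$. The formulas $g_0=y_n^{-1}cy_0$ and $g_i=y_{i-1}^{-1}y_i$ identify the tuples with product in $(c)$ with $Z\backslash\Gamma^{n+1}$. Under this identification $d_i$ omits $y_i$. The function $x\mapsto d(x,cx)$ is convex and vanishes exactly on $X^c$. By cocompactness it is at least some $\eta>0$ at distance one from $X^c$. So $d(x,cx)\ge\eta\,d(x,X^c)$ whenever $d(x,X^c)\geq1$. It follows that the weight of a tuple is polynomially equivalent to
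\[1+d(y_0,Z)+\sum_{i\ge1}d(y_{i-1},y_i).\]
Choose a $Z$-equivariant nearest point retraction $\Gamma\to Z$. The induced chain map and its prism homotopy to the identity are continuous for these weights. Thus the Hochschild complex of this summand is homotopy equivalent to the completed bar complex of $Z$, compatibly with the algebraic subcomplexes. So $\C\Gamma\to S^1(\Gamma)$ is a quasi-isomorphism on this summand in Hochschild homology, and hence in periodic homology. The algebraic summand is $\bigoplus_kH_{*+2k}(Z;\C)$ by \cite{Bu}.
\end{proof}

\section{Application to Coxeter groups and cubulated groups}

\begin{Lem}\label{examples}
The following are arboreal CAT(0) groups:
\begin{enumerate}
\item finitely generated Coxeter groups;
\item groups acting properly and cocompactly on a CAT(0) cube complex, provided there is a subgroup of finite index under which no hyperplane crosses a translate of itself.
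\end{enumerate}
\end{Lem}
\begin{proof}
A Coxeter group acts properly and cocompactly on its Davis complex, which is CAT(0) by Moussong's theorem. It has a torsion-free normal subgroup $\Gamma_0$ of finite index, and distinct walls in one $\Gamma_0$-orbit are disjoint \cite{Ja}. In the second case, let $\Gamma_0$ be the normal core of the given subgroup, and read ``hyperplane'' for ``wall''.

In both cases there are finitely many $\Gamma_0$-orbits of walls, and each has a dual tree. The group $\Gamma$ acts on the union of these trees with finitely many orbits. Let $o_i$ be the images of a fixed vertex. The sum of the distances from $o$ to $go$ in the trees is the number of walls separating that vertex from its translate. This number is comparable to $|g|$. Finite subgroups of a CAT(0) group have bounded order.
\end{proof}

The second class contains all groups whose action is virtually special in the sense of \cite{HW}. In particular it contains the right-angled Artin groups and, by \cite{Ag}, the cubulated hyperbolic groups. It also contains all cocompact lattices in finite products of locally finite trees, among them the simple groups of \cite{BM}.

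\begin{Th}\label{main}
Let $\Gamma$ be an arboreal CAT(0) group, for instance one of the groups in Lemma \ref{examples}. Then the inclusions $\C\Gamma\subseteq S^1(\Gamma)\subseteq S^2(\Gamma)$ induce isomorphisms on $HP_*$, and the Chern character is an isomorphism
\[K_*(C^*_r\Gamma)\otimes\C\ \cong\ HP_*(S^2(\Gamma))\ \cong\ \bigoplus_{(c)}\bigoplus_kH_{*+2k}(Z(c);\C).\]
\end{Th}
\begin{proof}
The statements on $HP_*$ are Theorem \ref{compare} and Proposition \ref{lone}. By \cite{Jo}, $K_*(S^2(\Gamma))=K_*(C^*_r\Gamma)$. The group acts metrically properly on a product of trees, so it has the Haagerup property and satisfies the Baum--Connes conjecture \cite{HK}. By \cite{BC}, $K_*(C^*_r\Gamma)\otimes\C$ therefore has the same finite dimension as the sum on the right. It suffices to show that the Chern character is surjective.

The algebraic and topological Chern characters are compatible up to non-zero constants \cite{Ka,CK}. So it is enough to span $HP_*(\C\Gamma)$ by Chern characters of algebraic $K$-theory classes. Fix $c$ of finite order, and put $Z=Z(c)$. The composite of the assembly map $\pi^s_n(BZ_+)\to K^{\mathrm{alg}}_n(\C Z)$ with the Chern character is the Hurewicz map, followed by the inclusion of $H_n(Z;\C)$ in the summand of the identity element \cite{Ka,Lo}. Hence that summand is spanned by Chern characters.

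For a character $\chi$ of $\langle c\rangle$, let $p_\chi\in\C\langle c\rangle$ be the corresponding idempotent. Let $f_\chi:\C Z\to\C\Gamma$ be the homomorphism $x\mapsto xp_\chi$. On chains, $\sum_\chi\chi(c)(f_\chi)_*$ sends $(g_0,\dots,g_n)$ to the average of the tuples $(g_0c_0,\dots,g_nc_n)$ with $c_i\in\langle c\rangle$ and $c_0\cdots c_n=c$. So it maps the identity summand for $Z$ to the summand $(c)$ for $\Gamma$. In the coordinates $y_i$ of Proposition \ref{lone}, it averages each $y_i$ over $\langle c\rangle$. This is an equivariant chain map of the standard resolution that lifts the identity. It therefore induces the identity of $H_*(Z;\C)$ in Hochschild homology, and an isomorphism in periodic homology. Thus the summand $(c)$ is spanned by Chern characters as well.
\end{proof}

\begin{Cor}
For $\Gamma$ as in Theorem \ref{main}, restriction $HP^*(S^2(\Gamma))\to HP^*(\C\Gamma)$ is an isomorphism. Every homomorphism $K_*(C^*_r\Gamma)\to\C$ is the pairing with a unique continuous periodic cyclic cohomology class of $S^2(\Gamma)$.
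\end{Cor}
\begin{proof}
The Fr\'echet complex $CC(S^2(\Gamma))$ has finite-dimensional homology, so its differential has closed range. By the Hahn--Banach theorem, $HP^*(S^2(\Gamma))$ is the dual of $HP_*(S^2(\Gamma))$. Now dualise Theorem \ref{main}.
\end{proof}

The corollary is a statement about periodic classes, and it does not hold for individual cocycles. A trace supported on a conjugacy class of exponential growth is never continuous on $S^2(\Gamma)$, because the indicator function of the class is not square summable against any polynomial weight. If the class consists of elements of finite order, the periodic class of this trace still has a continuous representative.

\end{document}
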